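\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Monodromy groups over countable fields]{Monodromy groups of numerically flat bundles over countable fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

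\begin{abstract}
Numerically flat bundles with large monodromy in characteristic $p$ are known to exist on curves over uncountable fields, and they do not exist over $\Fpb$. We treat all remaining algebraically closed fields. On any smooth projective variety, the reductive groups that occur as monodromy groups do not depend on the ground field, provided that it is not $\Fpb$. On a curve of genus at least two, every connected reductive group occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective variety over an algebraically closed field $k$ of characteristic $p>0$. The numerically flat vector bundles on $X$ form a Tannaka category. Its dual group is the S-fundamental group scheme, studied by I.~Biswas, A.~J.~Parameswaran and S.~Subramanian \cite{BPS} for curves and by A.~Langer \cite{La3} in general. We say that an algebraic group $G$ \emph{occurs on} $X$ if it is a quotient of this group scheme, that is, the monodromy group of a numerically flat bundle.

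Which groups occur depends on $k$. Over $\Fpb$ only finite groups do. Over an uncountable field, bundles with semisimple monodromy on curves of genus $\geq 2$ are constructed in \cite{BPS}, see also \cite{BP}. Over such fields V.~Mehta and S.~Subramanian \cite{MS} obtained the analogue of Mumford's strictly nef line bundle which is not ample. These constructions choose a point outside countably many closed subsets, so they say nothing about a field like $\overline{\Fp(t)}$.

One cannot simply specialize a bundle given over a larger field, because numerical flatness is not an open condition. An example of Monsky gives a family over $\overline{\mathbb F}_2$ in which the generic member is strongly semistable and no closed member is, see \cite[\S5]{La4}. Langer remarks there that it is unknown whether this can happen over countable fields containing transcendental elements.
\medskip

Our first result shows that reductive monodromy groups can nevertheless be specialized. Reductive groups are smooth, but need not be connected.

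\begin{thm}\label{A}
Assume that $k$ is not algebraic over $\Fp$. Let $G$ be a reductive group over $k$ and let $K\supseteq k$ be algebraically closed. Then $G$ occurs on $X$ if and only if $G_K$ occurs on $X_K$.
\end{thm}

For curves this solves the existence problem over every algebraically closed field of characteristic $p$, with no restriction on the curve or on $p$.

\begin{thm}\label{B}
Let $X$ be a curve of genus $g\geq2$ and $G\neq1$ a connected reductive group. Then $G$ occurs on $X$ if and only if $k$ is not algebraic over $\Fp$.
\end{thm}

\begin{cor}\label{C}
Assume that $k$ is not algebraic over $\Fp$. On every curve of genus $\geq2$ and for every $r\geq2$ there is a vector bundle $E$ of rank $r$ such that $\xi=\cO_{\mathbb P(E)}(1)$ is ample on every proper closed subscheme of $\mathbb P(E)$, while $\xi^r=0$ and no positive multiple of $\xi$ is effective.
\end{cor}

Over $\mathbb C$ these are the examples of Mumford and Subramanian \cite{Su}. The examples of strictly nef, non-ample line bundles in characteristic $p$ collected in \cite[\S4]{La4} need an uncountable field or one of large transcendence degree. By the corollary, transcendence degree one is enough. For ruled surfaces this is optimal by \cite{BS}.

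The last result describes the simple groups that occur in terms of the \'etale fundamental group. A finite subgroup of a simple algebraic group is called \emph{Lie primitive} if it lies in no proper closed subgroup of positive dimension.

\begin{thm}\label{D}
Assume that $k$ is not algebraic over $\Fp$. A simple adjoint group $G$ occurs on $X$ if and only if $\pi_1^{\text{\rm\'et}}(X)$ surjects onto Lie primitive subgroups of $G(k)$ of arbitrarily large order.
\end{thm}

We do not treat groups with a nontrivial unipotent radical or nonreduced group schemes.
\medskip

The paper is arranged as follows. The second section collects what we need about numerically flat bundles and their Frobenius pullbacks.

In the third section we find finitely many representations of a semisimple group which detect all of its proper closed subgroups. Irreducibility tests of this kind are due to R.~Guralnick and P.~H.~Tiep \cite{GT}. We also have to exclude finite subgroups and diagonals twisted by Frobenius.

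The fourth section contains the main step, a statement about maps that factor through Frobenius. We reduce the closure of an orbit to a finite field and find a periodic point there by Hrushovski's theorem. This follows N.~Fakhruddin \cite{Fa} and, for moduli of bundles, \cite{DM} and \cite{EM}. Lifting such a point to obtain an infinite orbit is the method of E.~Amerik \cite{Am} and J.~Xie \cite{Xi}. We need more, namely that several orbits stay disjoint. On the residue disc of the periodic point the map is both injective and contracting, and this reduces infinitely many conditions to finitely many.

Theorem \ref{A} is proved in the fifth section, and Theorem \ref{B} and its corollary in the sixth. The final section deals with Theorem \ref{D}.

\section{Numerically flat bundles in positive characteristic}

We fix a polarization and a base point $x\in X(k)$. The letter $K$ always denotes an algebraically closed extension of $k$, and $F$ denotes the absolute Frobenius. Stability means slope stability. Closed subgroups are reduced unless they are called subgroup schemes.

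A vector bundle $E$ is \emph{numerically flat} if its pullback to every smooth projective curve is semistable of degree $0$. We use the following results of \cite[Theorem 4.1 and \S\S5--6]{La3}. A bundle $E$ is numerically flat if and only if its Chern classes are numerically trivial and all $F^{n*}E$ are semistable. These bundles form a neutral Tannaka category, closed under extensions, whose simple objects are its stable members. Its dual group is denoted by $\pi^S(X,x)$.

\begin{defn}
A $G$-bundle $P$ is \emph{numerically flat} if the associated bundle $P_V$ is numerically flat for every $G$-module $V$. A point of $P_x$ then defines a homomorphism $\pi^S(X,x)\to G$. Its scheme-theoretic image $H_P$ is the \emph{monodromy group} of $P$.
\end{defn}

The bundle $P$ is induced from a numerically flat $H_P$-bundle. The resulting functor from $H_P$-modules to numerically flat bundles is fully faithful, and its image is closed under subobjects. Homomorphisms of bundles and stability are compatible with the extension $K/k$, so $H_{P_K}=(H_P)_K$. This gives the easy implication in Theorem \ref{A}.

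Let $V^{(n)}$ be the $n$-th Frobenius twist of a $G$-module $V$. Then $F^{n*}P_V=P_{V^{(n)}}$.

\begin{lemma}\label{twist}
Let $P$ be a numerically flat $G$-bundle, $H=H_P$, and let $W,W'$ be $G$-modules.
\begin{enumerate}
\item All $F^{n*}P_W$ are stable if and only if $W$ is irreducible under $H(k)$.
\item The $H(k)$-modules $W^{(n)}$ and $W'^{(m)}$ are isomorphic if and only if $F^{(n+l)*}P_W\cong F^{(m+l)*}P_{W'}$ for some $l\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group scheme $H$ acts on an $l$-th twist through the image of its $l$-th Frobenius morphism. For large $l$ this image is reduced, and $H(k)$ maps bijectively onto its $k$-points. Twisting does not affect irreducibility or isomorphy of $H(k)$-modules. Finally, a bundle is stable if some Frobenius pullback of it is.
\end{proof}

\begin{lemma}\label{test}
Let $G$ be connected reductive and let $W$ be a $G$-module on which only central elements of $G(k)$ act trivially. Let $P$ be a $G$-bundle such that $P_W$ is numerically flat and $P_\chi$ is numerically trivial for all characters $\chi$. Then $P$ is numerically flat.
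\end{lemma}

\begin{proof}
After adding characters to $W$, its kernel is finite. Let $G'\subseteq \mathrm{GL}(W)$ be the image of $G$. Every $G'$-module is a subquotient of a sum of tensor products of copies of $W$ and $W^\vee$. All associated bundles have numerically trivial determinant. Restricting to curves, we see that the bundles associated with $G'$-modules are numerically flat.

Now let $V$ be an irreducible $G$-module. The identity component of the kernel of $G\to G'$ acts trivially on $V^{(l)}$ for large $l$. The $k$-points of the kernel are central, so they act by scalars. Hence some tensor power of $V^{(l)}$ is a $G'$-module, and $P_V$ is numerically flat. The general case follows by taking extensions.
\end{proof}

If $P$ is a $G$-bundle, then $X'=P/G^0$ is an \'etale cover of $X$ with group $\Gamma=G/G^0$. We write $P^0$ for the $G^0$-bundle $P\to X'$.

\begin{lemma}\label{cover}
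Assume that $X'$ is connected. Then $P$ is numerically flat with monodromy group $G$ if and only if $P^0$ is numerically flat with monodromy group $G^0$.
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be the projection. We have $\pi^*P_V=P^0_V$ and $\pi_*P^0_U=P_{\Ind U}$, and $\pi^*\pi_*E=\bigoplus_\gamma\gamma^*E$ for every bundle $E$ on $X'$. So $P$ is numerically flat if and only if $P^0$ is. If $H_{P^0}=G^0$, then $H_P$ contains $G^0$ and maps onto $\Gamma$.

Conversely, let $H_P=G$ and let $E\subseteq P^0_U$ be a numerically flat subbundle. Then $\pi_*E$ corresponds to a $G$-submodule of $\Ind U$ that is stable under multiplication by functions on $\Gamma$. Hence $E$ comes from a $G^0$-submodule of $U$. By Chevalley's theorem $H_{P^0}$ is the stabilizer of a line in some $U$, so it equals $G^0$.
\end{proof}

Semistable bundles of given rank with numerically trivial Chern classes form a bounded family. The stable ones have a quasi-projective coarse moduli space, which also exists for smooth projective families of varieties \cite{La1,La2}. We write $M$ for the disjoint union of these spaces for finitely many ranks. Let $M_1\subseteq M$ be the open subset where $F^*E$ is stable. Pullback of families by the absolute Frobenius defines a $k$-morphism
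$$\varphi\colon M_1\longrightarrow M,\qquad E\longmapsto F^*E.$$
It is the relative Frobenius $M_1\to M_1^{(p)}$ followed by pullback along $X\to X^{(p)}$. In particular, $\varphi$ \emph{factors through Frobenius}.

\section{Subgroups acting irreducibly on Steinberg modules}

The aim of this section is to recognize a semisimple group among its closed subgroups. We use the theorem of M.~Liebeck and G.~Seitz \cite[Corollary 3]{LS}: a simple algebraic group over an algebraically closed field has only finitely many conjugacy classes of maximal closed subgroups of positive dimension. Every proper closed subgroup of positive dimension lies in such a subgroup. Indeed, choose a proper closed overgroup of largest dimension and take the normalizer of its identity component.

Let $L(\lambda)$ be the irreducible module of highest weight $\lambda$, and let $\rho$ be the sum of the fundamental weights. Put $c=p(p^r-1)$ with $r\geq1$. Since $c$ is even, $c\rho$ lies in the root lattice.

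\begin{prop}\label{simple}
Let $G$ be simple and adjoint. For all large $r$, no proper closed subgroup of positive dimension acts irreducibly on $W=L(c\rho)$.
\end{prop}

\begin{proof}
The module $W$ is a twist of the $r$-th Steinberg module. So $\dim W=p^{rN}$, where $N$ is the number of positive roots \cite[II.3.18]{Ja}. The abstract group $G(k)$ is simple and acts faithfully on $W$. It suffices to consider one maximal subgroup $H$ at a time. If $H^0$ has a nontrivial unipotent radical, the fixed vectors of this radical form a proper nonzero $H$-submodule.

Suppose that $H^0$ is reductive, with $N_H$ positive roots. Take a regular cocharacter $\lambda$ of $H^0$. The two maximal unipotent subgroups of $H^0$ defined by $\pm\lambda$ lie in the unipotent radicals of the parabolic subgroups of $G$ defined by $\pm\lambda$. If $N_H=N$, they are opposite maximal unipotent subgroups of $G$, and these generate $G$. Hence $N_H<N$.

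The weights of a maximal torus of $H^0$ on $W$ have size $O(p^r)$. By Weyl's dimension formula, an irreducible $H^0$-submodule of $W$ has dimension $O(p^{rN_H})$. The same bound holds for the $H$-submodule it generates, which is therefore proper for large $r$.
\end{proof}

Now let $G=G_1\times\dots\times G_n$ be semisimple and adjoint, and choose $r$ large enough for all simple factors $G_i$. Let $W_i$ be the module $L(c\rho)$ of $G_i$. If $G_i$ is not simply laced, we also consider
$$W_i'=L(c\rho^*),\qquad \rho^*=p\rho_{\mathrm{s}}+\rho_{\mathrm{l}}.$$
Here $\rho_{\mathrm s}$ and $\rho_{\mathrm l}$ are the sums of the fundamental weights belonging to the short and to the long simple roots. The weight $c\rho^*$ lies in the root lattice, which has index at most $2$ in this case. Let $\cW$ be the set of all $W_i$ and $W_i'$. Comparing highest weights shows that the $G$-modules $W^{(m)}$, for $W\in\cW$ and $m\geq0$, are pairwise non-isomorphic.

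\begin{prop}\label{detect}
Let $H\subseteq G$ be a closed subgroup. Assume that every $W\in\cW$ is irreducible under $H$, and that the $W^{(m)}$ are pairwise non-isomorphic as $H$-modules. Then $H=G$.
\end{prop}

\begin{proof}
A finite group has only finitely many irreducible modules. So the image of $H$ in $G_i$ is infinite, and it equals $G_i$ by Proposition \ref{simple}. Suppose that $H\neq G$. The groups $G_i(k)$ are nonabelian and simple. By Goursat's lemma, the image $H'$ of $H$ in some $G_i\times G_j$ is the graph of an isomorphism of abstract groups. Then $H'$ is a connected simple algebraic group, and both projections are isogenies.

An isogeny $f$ from $H'$ gives a bijection $\alpha\mapsto\alpha'$ of simple roots with $f^*\alpha'=q(\alpha)\alpha$ and $f_*\alpha^\vee=q(\alpha)\alpha'^\vee$, where $q(\alpha)$ is a power of $p$ \cite[\S9.6]{Sp}. Thus $f^*\omega_{\alpha'}=q(\alpha)\omega_\alpha$ for the fundamental weights, and
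$$q(\alpha)\langle\alpha,\beta^\vee\rangle=q(\beta)\langle\alpha',\beta'^\vee\rangle.$$
This leaves two possibilities. In the first, $q$ is constant, and $f^*$ sends $\rho$ to $q\rho$ and $\rho^*$ to $q\rho^*$. In the second, $f$ interchanges long and short roots, and $q(\text{short})=p\,q(\text{long})$. Then $f^*$ sends $\rho$ to $q(\text{long})\rho^*$.

If the two projections are of the same kind, then $W_i$ and $W_j$ pull back to irreducible $H'$-modules whose highest weights differ by a power of $p$. If the projection to $G_i$ is of the first kind and the other is of the second, the same holds for $W_i'$ and $W_j$. In each case one module becomes a Frobenius twist of the other, contrary to the assumption.
\end{proof}

\section{Orbits of maps that factor through Frobenius}\label{dyn}

In this section $M$ is any quasi-projective $k$-scheme, $M_1\subseteq M$ is open, and $\varphi\colon M_1\to M$ is a $k$-morphism that factors through Frobenius. We let $\varphi$ act diagonally on $M^s$.

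\begin{defn}
A point $z=(z_1,\dots,z_s)\in M^s(K)$ is \emph{free} if all iterates $\varphi^n(z)$ are defined and the points $\varphi^n(z_a)\in M(K)$, for $n\geq0$ and $1\leq a\leq s$, are pairwise distinct.
\end{defn}

We begin with two preparations. The first is Fakhruddin's argument \cite{Fa}.

\begin{lemma}\label{periodic}
Let $Z$ be a geometrically irreducible variety over $\mathbb F_q$, let $U\subseteq Z$ be open and nonempty, and let $f\colon U\to Z$ be dominant. Then there is a periodic point of $f$ in $U(\Fpb)$ whose orbit lies in $U$.
\end{lemma}

\begin{proof}
Hrushovski's theorem \cite[Theorem 0.1]{Va} says that an irreducible correspondence on $Z$ which dominates both factors meets the graph of $\Fr_q^n$ for all large $n$. So there is $z\in U(\Fpb)$ with $f(z)=\Fr_q^n(z)$. Then $f^m(z)=\Fr_q^{mn}(z)\in U$ for all $m$.
\end{proof}

\begin{lemma}\label{closure}
Let $z\in M^s(K)$ be free and $b\geq1$. Let $C\subseteq M^s$ be a constructible set containing all $\varphi^{bn}(z)$. Then there are $N\geq1$ and an irreducible closed subvariety $Z\subseteq M^s$ such that $\varphi^N$ induces a dominant rational self-map of $Z$, and the geometric generic point of $Z$ is free and lies in $C$.
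\end{lemma}

\begin{proof}
The closures of the sets $\{\varphi^{bm}(z): m\geq n\}$ in the scheme $M^s$ stabilize, say to $Z_\infty$. The generic points of $Z_\infty$ lie in $C$ and in the domain of every iterate, since these sets are constructible and dense in $Z_\infty$. Their images under $\varphi^b$ are dense in $Z_\infty$, so $\varphi^b$ permutes them. Let $Z$ be a component of $Z_\infty$. A relation $\varphi^n(\eta_a)=\varphi^m(\eta_{a'})$ at its generic point $\eta$ holds at all points of $Z$ where both sides are defined. Since $Z$ contains an iterate of $z$, the relation is trivial.
\end{proof}

\begin{thm}\label{free}
Assume that $k$ is not algebraic over $\Fp$. In the situation of Lemma \ref{closure}, the set $C$ contains a free $k$-point.
\end{thm}

\begin{proof}
Take $Z$ and $N$ from the lemma. A point $z$ is free for $\varphi$ if and only if $(z,\varphi(z),\dots,\varphi^{N-1}(z))$ is free for $\varphi^N$. Using this map, we replace $s$ by $sN$ and $\varphi$ by $\varphi^N$. We may then assume that $N=1$. It suffices to find a free $k$-point in a given dense open subset of $Z$.
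\smallskip

\emph{Step 1: choice of open subsets.}
Let $Y_a\subseteq M$ be the closure of the $a$-th projection of $Z$. Then $\varphi$ induces a dominant, hence generically finite, rational self-map of $Y_a$. We have $\dim Y_a>0$, since otherwise $Y_a$ would be a fixed point. Choose dense open subsets $Y_a^\circ\subseteq Y_a\cap M_1$, depending only on the subvariety $Y_a$, such that:
\begin{itemize}
\item[($\alpha$)] if $Y_a\neq Y_b$, then $Y_a^\circ\cap Y_b^\circ=\emptyset$;
\item[($\beta$)] the diagonal is an open subset of the fibre product $Y_a^\circ\times_{\varphi,M,\varphi}Y_a^\circ$.
\end{itemize}
For ($\alpha$), remove from $Y_a$ those $Y_b$ that do not contain it. For ($\beta$), first make $\varphi$ quasi-finite on $Y_a^\circ$. The diagonal is then an irreducible component of the fibre product, and we remove the points where it meets the other components. Finally, choose a dense open $Z^\circ\subseteq Z\cap\prod_aY_a^\circ$ inside the given open subset, with an \'etale map to $\mathbb A^d$.
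\smallskip

\emph{Step 2: a residue disc.}
All these data have models over a smooth finitely generated $\Fp$-algebra $A\subseteq k$, and we keep the same notation for the models. By the assumption on $k$ we can take $\dim A\geq1$. After enlarging $A$, properties ($\alpha$) and ($\beta$) and the factorization through Frobenius hold over $A$. We may also assume that the fibres of $Z$ are geometrically irreducible and that $\varphi$ is dominant on them. Lemma \ref{periodic}, applied to a closed fibre, gives a finite field $\kappa$ and a periodic point $\bar z\in Z^\circ(\kappa)$ whose orbit lies in $Z^\circ$.

Put $R=\kappa[[t]]$. Take local parameters $u_1,\dots,u_h\in A$ at the closed point below $\bar z$. Send $u_1$ to $t$ and the others to elements of $tR$, so that the $h$ images are algebraically independent. This defines a homomorphism $A\to R$ lifting $A\to\kappa$. It is injective, because $\operatorname{Frac}A$ is algebraic over $\Fp(u_1,\dots,u_h)$.

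Let $B$ be the set of $R$-points of $Z^\circ$ over $A$ that reduce to $\bar z$. The \'etale coordinates identify $B$ with a translate of $(tR)^d$. We will use two facts about its $t$-adic topology. First, a proper closed subvariety of the generic fibre meets $B$ in a nowhere dense closed set. Second, the points with coordinates in $\kappa[t]$ are dense. These points are defined over the algebraic closure $L$ of $\operatorname{Frac}A$ in $\kappa((t))$, and $L$ embeds into $k$ over $A$. It therefore suffices to find a nonempty open subset of $B$ consisting of free points.
\smallskip

\emph{Step 3: injectivity.}
All iterates of a point $z\in B$ are defined and lie in $Z^\circ(R)$, since this holds for $\bar z$. We claim that
\begin{equation}\label{cancel}
\varphi^n(z_a)=\varphi^m(z_b)\ \text{ with } m\geq n\qquad\Longrightarrow\qquad z_a=\varphi^{m-n}(z_b).
\end{equation}
Let $n\geq1$, and put $u=\varphi^{n-1}(z_a)$ and $v=\varphi^{m-1}(z_b)$. The point $\varphi(u)=\varphi(v)$ lies in $Y_a^\circ$ and in $Y_b^\circ$, so $Y_a=Y_b$ by ($\alpha$). The reductions of $u$ and $v$ are periodic and have the same image, so they are equal. Thus $(u,v)$ is an $R$-point of the fibre product whose closed point lies on the diagonal. By ($\beta$) its generic point lies on the diagonal too, so $u=v$. Now (\ref{cancel}) follows by induction.

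Hence every point of $B$ which is not free lies in one of the sets
$$D_{a,b,m}=\{z\in B: z_a=\varphi^m(z_b)\},\qquad (m,b)\neq(0,a).$$
Each of them is closed and nowhere dense, because the generic point of $Z$ is free.
\smallskip

\emph{Step 4: contraction.}
Since $\varphi$ factors through Frobenius, points congruent modulo $t^e$ have images congruent modulo $t^{pe}$. So an iterate of $\varphi$ fixing $\bar z$ is a contraction of $B$, and it has a fixed point $w\in B$. The set
$$\Omega=\{\varphi^m(w_b): m\geq0,\ 1\leq b\leq s\}\subseteq M(R)$$
is finite, and
\begin{equation}\label{contract}
\varphi^m(z_b)\equiv\varphi^m(w_b)\pmod{t^{p^m}}\qquad\text{for all }z\in B.
\end{equation}
The projections $Z\to Y_a$ are not constant, so some point of $B$ has no component in $\Omega$. Hence there are $e\geq1$ and a nonempty open $B'\subseteq B$ such that no component of a point of $B'$ is congruent modulo $t^e$ to an element of $\Omega$. By (\ref{contract}), the set $D_{a,b,m}$ misses $B'$ as soon as $p^m\geq e$. Only finitely many of these sets remain, and their complement in $B'$ is the required open subset.
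\end{proof}

\section{Specialization of reductive monodromy groups}

We turn to the proof of Theorem \ref{A}. Let $G$ be reductive, $\Gamma=G/G^0$, and let $X'\to X$ be a connected \'etale $\Gamma$-cover. Fix a faithful $G$-module $V$, and let $\cW$ be the set of modules of Proposition \ref{detect} for the adjoint group of $G^0$. Let $M$ be the moduli space of the second section for the variety $X'$ and the ranks $\dim W$, $W\in\cW$.

\begin{defn}
A $G$-bundle $Q$ on $X_K$, together with an isomorphism $Q/G^0\cong X'_K$, is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The bundle $Q_V$ is semistable with numerically trivial Chern classes.
\item The line bundle $Q^0_\chi$ is numerically trivial for every character $\chi$ of $G^0$.
\item Each $Q^0_W$, for $W\in\cW$, is stable with numerically trivial Chern classes.
\end{enumerate}
We write $z(Q)=(Q^0_W)_{W\in\cW}\in M^{\cW}(K)$.
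\end{defn}

\begin{lemma}\label{constr}
The points $z(Q)$ are the geometric points of a constructible set $C\subseteq M^{\cW}$. Every $k$-point of $C$ comes from an admissible bundle over $k$.
\end{lemma}

\begin{proof}
The bundles $Q_V$ form a bounded family. The $G$-bundle $Q$ is given by a section of the associated bundle with fibre $\mathrm{GL}(V)/G$. This fibre is affine since $G$ is reductive. So these sections, and also the isomorphisms $Q/G^0\cong X'$, are parametrized by a $k$-scheme of finite type. The three conditions define an open subscheme, and $C$ is its image.
\end{proof}

The next lemma will be used to correct the abelian part of the monodromy. It rests on the theorem of G.~Frey and M.~Jarden \cite[Theorem 10.1]{FJ}: if $k$ is not algebraic over $\Fp$, the $k$-points of a nonzero abelian variety form a group of infinite rank.

\begin{lemma}\label{ab}
Assume that $k$ is not algebraic over $\Fp$. Let $A$ and $J$ be abelian varieties and let $\Sigma\subseteq J(k)$ be a finitely generated subgroup. Then there is $b\in A(k)$ such that $h(b)\notin\Sigma$ for all nonzero $h\in\Hom(A,J)$.
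\end{lemma}

\begin{proof}
Let $\Delta\subseteq A(k)\otimes\mathbb Q$ be spanned by the images of $\Sigma$ under all homomorphisms $J\to A$. It is a finite-dimensional module over the semisimple algebra $D=\End(A)\otimes\mathbb Q$. By the theorem just quoted, every simple $D$-module has infinite multiplicity in $(A(k)\otimes\mathbb Q)/\Delta$. So there is $b\in A(k)$ whose class in this quotient has zero annihilator. If $h(b)\in\Sigma$, then $f\circ h=0$ for all $f\colon J\to A$. Poincar\'e reducibility gives $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be a numerically flat bundle on $X_K$ with monodromy group $G_K$. The cover $P/G^0$ is connected. By the invariance of the \'etale fundamental group \cite[X]{SGA}, it has the form $X'_K$ for a cover $X'\to X$. By Lemma \ref{cover}, $P^0$ has monodromy group $G_K^0$.

The group $G$ is defined over a finite field. Indeed, let $Z$ be the centre of $G^0$. Then $G$ is determined by the action of $\Gamma$ on a pinning of $G^0$ and by a class in $H^2(\Gamma,Z(k))$. This group equals $H^2(\Gamma,Z(\Fpb))$, because $Z(k)/Z(\Fpb)$ is uniquely divisible. Choose $q=p^b$ such that $G$, its components, the modules $V$ and $W\in\cW$, and the characters of $G^0$ are defined over $\mathbb F_q$. Then $F^{bn*}P$ is a $G$-bundle. By Lemma \ref{twist} it is admissible, and $z(P)$ is free. Moreover $z(F^{bn*}P)=\varphi^{bn}(z(P))$.

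By Theorem \ref{free} and Lemma \ref{constr}, there is an admissible bundle $Q$ over $k$ such that $z(Q)$ is free. All Frobenius pullbacks of the $Q^0_W$ are stable, so $Q^0$ is numerically flat by Lemma \ref{test}. By Lemma \ref{twist} and Proposition \ref{detect}, the group $H_{Q^0}(k)$ maps onto the adjoint group of $G^0$. Therefore $H_{Q^0}$ contains the derived group of $G^0$.
\smallskip

It remains to modify $Q$. Let $\Lambda$ be the character group of $G^0$, and consider the $\Gamma$-equivariant homomorphism
$$a_Q\colon\Lambda\longrightarrow\Pic^\tau(X')(k),\qquad\chi\longmapsto Q^0_\chi.$$
We have $H_{Q^0}=G^0$ if and only if $a_Q$ is injective. Put $J=\Pic^0(X')_{\mathrm{red}}$, and let $A$ be the abelian variety $\Hom_\Gamma(\Lambda,J)^0_{\mathrm{red}}$. The map $a_P$ is injective, and a positive multiple of it lies in $A(K)$. So evaluation at $\chi$ is a nonzero homomorphism $A\to J$ for every $\chi\neq0$. Apply Lemma \ref{ab} with $\Sigma=a_Q(\Lambda)\cap J(k)$. We obtain $\beta\in A(k)$ such that $a_Q+\beta$ is injective.

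Let $S$ be the radical of $G^0$. The torus $\mathcal S=X'\times^\Gamma S$ over $X$ acts on $Q$ by automorphisms. We can therefore twist $Q$ by any $\mathcal S$-torsor, without changing $Q/S$. A point $\sigma\in\Hom(X^*(S),J(k))$ defines an $S$-bundle on $X'$, whose norm is an $\mathcal S$-torsor on $X$. Twisting by it adds $\sum_{\gamma\in\Gamma}\gamma(\sigma|_\Lambda)$ to $a_Q$.

Every element of $A(k)$ has this form. Indeed, $\Lambda$ has finite index in $X^*(S)$, the groups $J(k)$ and $A(k)$ are divisible, and $\sum_\gamma\gamma$ is multiplication by $|\Gamma|$ on $A$. We may thus replace $a_Q$ by $a_Q+\beta$. The new $Q^0$ has the same adjoint bundle, and it is numerically flat by Lemma \ref{test}. Its monodromy group is $G^0$, so $H_Q=G$ by Lemma \ref{cover}.
\end{proof}

\section{Monodromy groups of bundles on curves}

In this section $X$ is a curve of genus $g\geq2$. In view of Theorem \ref{A}, we only have to produce bundles with large monodromy over some extension of $k$. This is the subject of \cite{BPS}. We include a proof that covers all groups and all $p$.

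Let $G$ be semisimple and simply connected, with its split form over $\Fp$ and a maximal torus $T$. The stack $\Bun_G$ of $G$-bundles on $X$ is smooth of dimension $(g-1)\dim G$. Let $\cB$ be the component containing the trivial bundle. It is irreducible and contains all $T$-bundles of degree $0$. For vector bundles the following lemma is known, see \cite{Os}.

\begin{lemma}\label{dominant}
The morphism $F^*\colon\cB\to\cB$ is dominant.
\end{lemma}

\begin{proof}
It suffices to treat the pullback $\cB^{(p)}\to\cB$ along $\Fr\colon X\to X^{(p)}$. This is a representable morphism of smooth stacks of the same dimension. If one fibre has an isolated point, the morphism is flat there, hence dominant.

Put $\mathcal E=\Fr_*\cO_X/\cO_{X^{(p)}}$. By Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Ra}, we have $H^0(\mathcal E\otimes L)=0$ for a general line bundle $L$ of degree $0$. So there is a $T$-bundle $Q$ of degree $0$ on $X^{(p)}$ with $H^0(\mathcal E\otimes Q_\alpha)=0$ for all roots $\alpha$. Let $P$ be the $G$-bundle induced by $\Fr^*Q$, with its canonical connection $\nabla$.

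By Cartier descent, the fibre $\Phi$ over $P$ is the subscheme of $\nabla+H^0(\ad P\otimes\Omega_X)$ consisting of the connections with $p$-curvature zero. The torus $T$ acts on $P$, hence on $\Phi$, and it fixes $\nabla$. The tangent space of $\Phi$ at $\nabla$ is
$$H^0(\mathcal E\otimes Q_{\operatorname{Lie}G})=H^0(\mathcal E)\otimes\operatorname{Lie}T.$$
On this space $T$ acts trivially. Since $T$ is linearly reductive, it acts trivially on the completed local ring. Thus, near $\nabla$, all points of $\Phi$ are connections on the $T$-bundle $\Fr^*Q$. Those with $p$-curvature zero correspond to the $T$-bundles $Q'$ with $\Fr^*Q'\cong\Fr^*Q$. There are finitely many of these, because $\Fr^*$ is an isogeny of Jacobians.
\end{proof}

\begin{prop}\label{generic}
Let $K$ have infinite transcendence degree over $k$. Then $G_K$ occurs on $X_K$.
\end{prop}

\begin{proof}
Let $P$ be a bundle on $X_K$ lying over the generic point of $\cB$. For each $V$ and $n$, semistability of $F^{n*}P_V$ is an open condition that holds for the trivial bundle. So $P$ is numerically flat. By Lemma \ref{dominant}, every $F^{n*}P$ lies over the generic point again. Its monodromy group is the image of $H_P$ under the $n$-th Frobenius of $G$. We may therefore assume that $H=H_P$ is smooth. Let $G_i$ be the simple factors of the adjoint group of $G_K$, let $H_i\subseteq G_i$ be the image of $H$, and choose $\cW$ as in the third section.
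\smallskip

\emph{The group $H_i$ is infinite.} Otherwise $P_{W_i}$ becomes trivial on a connected finite \'etale cover, which comes from a cover $X'\to X$. By semicontinuity, $h^0(X'_K,Q_{W_i})\geq\dim W_i$ for all $Q\in\cB(K)$. This is false for a $T$-bundle given by linearly independent points of $\Pic^0(X)(K)$.
\smallskip

\emph{We have $H_i=G_i$.} Otherwise $H_i$ lies in a maximal closed subgroup $N$ of positive dimension. This subgroup is conjugate to one defined over $k$. To see this, spread $N$ out to a family $(N_y)$ over a $k$-variety $Y$. There are infinitely many independent generic $K$-points of $Y$. They are conjugate under $\operatorname{Aut}(K/k)$, so they give maximal subgroups. By the theorem of Liebeck and Seitz, two of these subgroups are conjugate. Hence $N_y$ and $N_{y'}$ are conjugate for $(y,y')$ in a dense open subset of $Y\times Y$, and we can take $y'\in Y(k)$.

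It follows that $P$ is induced from a numerically flat bundle $P'$ under a proper smooth subgroup $H'\subset G$ defined over $k$. Since $\deg\ad P'=0$, the stack $\Bun_{H'}$ has dimension $(g-1)\dim H'$ at $P'$. The morphism $\Bun_{H'}\to\Bun_G$ is representable and sends $P'$ to the generic point of $\cB$. This contradicts $\dim H'<\dim G$.
\smallskip

Finally, suppose that $F^{n*}P_W\cong F^{m*}P_{W'}$, where $W$ and $W'$ in $\cW$ belong to different factors $G_i$ and $G_j$. By semicontinuity, $\Hom(F^{n*}Q_W,F^{m*}Q_{W'})\neq0$ for all $Q\in\cB(K)$. Let $Q$ be obtained from $P$ by replacing its $j$-th component with the trivial bundle. We get a nonzero map $F^{n*}P_W\to\cO$. This is impossible, since $F^{n*}P_W$ is stable of degree $0$ and rank $>1$. Lemma \ref{twist} and Proposition \ref{detect} now give $H=G_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k=\Fpb$ and let $E$ be numerically flat. The bundles $F^{n*}E$ form a bounded family defined over one finite field, so two of them are isomorphic. By the theorem of Lange and Stuhler \cite{LSt}, a bundle isomorphic to one of its iterated Frobenius pullbacks becomes trivial on a finite \'etale cover. Hence the monodromy group of $E$ is finite.

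Now let $k\neq\Fpb$. The group $G$ is a quotient of $\widetilde G\times S$, where $\widetilde G$ is semisimple and simply connected and $S$ is a torus. Over a field $K$ as in Proposition \ref{generic}, the group $\widetilde G$ occurs. So does $S$, by taking linearly independent line bundles of degree $0$. A closed subgroup of $\widetilde G\times S$ that maps onto both factors is the whole group. Hence $G_K$ occurs on $X_K$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $E$ be numerically flat with monodromy group $\mathrm{SL}_r$. Then $\xi$ is nef and $\xi^r=\deg E=0$. For $n>0$ we have $H^0(\Sym^nE)=(\Sym^nk^r)^{\mathrm{SL}_r}=0$.

By the Nakai--Moishezon criterion it remains to show that $\xi^d\cdot D>0$ for every subvariety $D\subset\mathbb P(E)$ of dimension $1\leq d<r$. We may assume that $D$ dominates $X$, with fibres of degree $\delta$. Consider the $d$-fold fibre product of $\mathbb P(E^\vee)$ over $X$, with tautological classes $\eta_1,\dots,\eta_d$. The $d$-tuples of hyperplanes with a common point on $D$ form the Chow divisor of $D$. Its class is the direct image of $[D]\cdot\prod_i(\xi+\eta_i)$. It is therefore defined by a nonzero section of $N\otimes(\Sym^\delta E^\vee)^{\otimes d}$, where $N$ is a line bundle of degree $\xi^d\cdot D$.

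If this degree were $0$, then $N^{-1}$ would be a numerically flat subbundle of $(\Sym^\delta E^\vee)^{\otimes d}$. It would correspond to an $\mathrm{SL}_r$-stable line. So the Chow form of the fibre $D_x$, and hence $D_x$ itself, would be stable under $\mathrm{SL}_r$. But $D_x$ is a nonempty proper subset of $\mathbb P^{r-1}$.
\end{proof}

\section{Finite quotients of the \'etale fundamental group}

Now $X$ has arbitrary dimension again, and $G$ is simple and adjoint, split over $\Fp$. Let $W=L(c\rho)$ be as in Proposition \ref{simple}. We use the constructible set $C\subseteq M$ of Lemma \ref{constr} with $\cW$ replaced by $\{W\}$. The first proposition holds for every $k$, including $\Fpb$.

\begin{prop}\label{down}
If $G_K$ occurs on $X_K$, then $\pi_1^{\text{\rm\'et}}(X)$ surjects onto Lie primitive subgroups of $G(k)$ of arbitrarily large order.
\end{prop}

\begin{proof}
A bundle with monodromy group $G_K$ gives a free point of $M$ whose orbit lies in $C$. Take $Z$ and $N$ from Lemma \ref{closure}. Choose a dense open $U\subseteq Z\cap C$ on which $\varphi^N$ is defined, and a family of admissible $G$-bundles of finite type mapping onto $U$. Spread out $X$, its moduli space and these data over a finitely generated subring of $k$.

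Apply Lemma \ref{periodic} to a general closed fibre. We obtain a smooth reduction $\bar X$ over $\Fpb$ and a $G$-bundle $\bar P$ on it such that $\bar P_W$ is Frobenius periodic and all of its Frobenius pullbacks are stable. By Lemma \ref{test}, $\bar P$ is numerically flat. By \cite{LSt}, $\bar P_W$ becomes trivial on a finite \'etale cover. Since $G(\Fpb)$ acts faithfully on $W$, the group $\Gamma=H_{\bar P}(\Fpb)$ is a finite quotient of $\pi_1^{\text{\'et}}(\bar X)$. The specialization map is surjective \cite[X]{SGA}, so $\Gamma$ is also a quotient of $\pi_1^{\text{\'et}}(X)$.

By Lemma \ref{twist}, $\Gamma$ acts irreducibly on $W$. So it is Lie primitive in $G(k)$ by Proposition \ref{simple}, and $|\Gamma|\geq\dim W$. This dimension tends to infinity with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
One implication is Proposition \ref{down}. For the other, note that the stabilizers in $G$ of the proper nonzero subspaces of $W$ form a family of finite type of proper subgroups. The finite ones among them have bounded order. So every Lie primitive subgroup $\Gamma$ of large order is irreducible on $W$.

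A surjection $\pi_1^{\text{\'et}}(X)\to\Gamma$ gives a $G$-bundle $P$ with monodromy group $\Gamma$. The point $P_W$ of $M$ is periodic, since twisting permutes the irreducible $\Gamma$-modules, and its orbit lies in $C$. By assumption we get infinitely many such orbits. Let $Z$ be the closure of their union. As in Lemma \ref{closure}, the generic points of $Z$ lie in $C$ and are permuted by $\varphi$.

Let $\eta$ be a geometric generic point of a component of positive dimension. If $\varphi^n(\eta)=\varphi^m(\eta)$ with $n>m$, then $\varphi^{n-m}$ is the identity on a variety of positive dimension. This is impossible, since $\varphi$ has zero differential. So $\eta$ is free, and Theorem \ref{free} gives an admissible bundle $Q$ over $k$ such that $Q_W$ is a free point. By Lemmas \ref{test} and \ref{twist}, $Q$ is numerically flat, and $H_Q(k)$ is infinite and irreducible on $W$. Proposition \ref{simple} shows that $H_Q=G$.
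\end{proof}

M.~Larsen and R.~Pink \cite[Theorem 0.5]{LP} proved that every finite subgroup of $G$ which lies in no member of a certain finite type family of proper subgroups is contained between $[G^\sigma,G^\sigma]$ and $G^\sigma$, for some Steinberg endomorphism $\sigma$. This applies to Lie primitive subgroups of large order. Propositions \ref{generic} and \ref{down} therefore have the following consequence.

\begin{cor}
Let $X$ be a curve of genus $\geq2$ over any algebraically closed field of characteristic $p$, and let $G$ be simple and adjoint. Then $\pi_1^{\text{\rm\'et}}(X)$ has finite quotients $\Gamma$ of arbitrarily large order with $[G^\sigma,G^\sigma]\subseteq\Gamma\subseteq G^\sigma$ for a Steinberg endomorphism $\sigma$ of $G$.
\end{cor}

\end{document}
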